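\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\bphi}{{\boldsymbol\phi}}
\newcommand{\btau}{{\boldsymbol\tau}}
\newcommand{\bpi}{{\boldsymbol\pi}}
\newcommand{\Tr}{\mathrm{Tr}\,}
\begin{document}

\title{Exact large-$N_f$ phase diagram of a lattice SU(2) scalar-fermion model in (2+1) dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The lattice model of O(3) spins with exchange $k$, coupled with strength $y$ to $N_f$ families of Dirac fermions, is studied without an ansatz for the spin field and without an expansion in $y$. We prove a sharp inequality: for $y^2\ge5/3$, a canted two-sublattice state has the largest fermion determinant among all configurations with the same nearest-neighbour energy. For $N_f\to\infty$ at fixed $k/N_f$ we obtain the exact ferromagnetic and antiferromagnetic boundaries at every $y$. The antiferromagnet exists only for $y>\sqrt3$, and for smaller $y$ the exotic magnetic phase extends to $k=-\infty$. For $y^2\ge5/3$ we find all ground states of this phase. They are ferrimagnetic, of period two, and continuously degenerate. At weak coupling a helix beats every state of period two. The error in the free energy at finite $N_f$ is bounded explicitly, uniformly in the volume.
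\end{abstract}

\section{Introduction}

Alonso, Boucaud, Mart\'{\i}n-Mayor and van der Sijs \cite{ABMS} mapped out the phases of the lattice O(3) $\sigma$-model coupled to Dirac fermions, using Mean-Field (MF) expansions at small and large $y$ and simulations on an $8^3$ lattice. Between the ferromagnetic (FM) and antiferromagnetic (AFM) phases they found an exotic magnetic (EM) one. They suggested that it might be helicoidal, and they expected it to end at sufficiently negative $k$. Both points were left open.

Similar phases, usually called ferrimagnetic, occur in other lattice Yukawa models. They have been studied by strong-coupling expansions \cite{AS}, by MF methods \cite{TZ,ABS,ZENKIN}, and at large $N_f$ \cite{HJS,GJ}. The MF and large-$N_f$ searches are restricted to a constant plus a staggered field. Within this ansatz the two magnetizations were found to be orthogonal in \cite{ZENKIN}, and a ferrimagnetic region deep inside the AFM one was found in \cite{GJ}. More recent numerical work concentrates on the strongly coupled paramagnet \cite{BCS,MAITI}. For lattice Gross-Neveu models the homogeneous large-$N_f$ saddle point has been justified through reflection positivity \cite{FG}. That argument does not cover the present problem, where the exchange at $k<0$ opposes the ferromagnetic interaction induced by the fermions.

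Here we maximize the weight over \emph{all} spin configurations, and answer both questions of \cite{ABMS} at large $N_f$. The usual ansatz turns out to give the exact free energy at strong coupling, although it misses most of the ground states. At weak coupling it gives the wrong phase. Our method combines two old ideas: squaring the fermion operator and using concavity, as Kennedy and Lieb did for the Falicov-Kimball model \cite{KL}, and the Luttinger-Tisza treatment of quadratic spin energies \cite{LT}. The new ingredient is a choice of operator and weights that makes the bound exact for every canting angle.

Section~\ref{MODEL} defines the model and states the results. The phase diagram is derived in Section~\ref{EXACT}, and Section~\ref{FINITE} controls the fluctuations at finite $N_f$. The fermionic excitations are discussed in Section~\ref{EXC}. Section~\ref{CONC} sums up and lists what remains open.

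\section{The model: Formulation, Positivity, Phase Diagram}
\label{MODEL}

We take a cubic lattice of volume $V=L^3$, with $L\ge8$ a multiple of 4. The spins $\bphi_x$ are periodic unit three-vectors, and the fermions are antiperiodic in all directions. The fermion matrix of one family is
\begin{equation}
M=K+y\Phi,\qquad
K_{xz}=\frac12\sum_\mu\sigma_\mu(\delta_{x+\hat\mu,z}-\delta_{x-\hat\mu,z}),\qquad
\Phi_{xz}=\delta_{xz}\,\bphi_x\cdot\btau ,
\end{equation}
where the Pauli matrices $\sigma$ and $\tau$ act on Dirac and flavour indices. Thus $K^\dagger=-K$ and $\Phi^2=1$. We set
\[
Y=y^2>0,\qquad \kappa=k/N_f .
\]

The determinant is non-negative. Indeed, spin diagonalization \cite{KS} turns $M$ into two copies of $K_{\rm st}+y\Phi$, with $K_{\rm st}$ the real staggered hopping matrix. Hence
\begin{equation}
\det M=P^2,\qquad P=\det(K_{\rm st}+y\Phi).
\label{P}
\end{equation}
Multiply the rows of the even sites by $i$ and the columns of the odd sites by $-i$. This leaves $P$ unchanged and makes every $2\times2$ flavour block a real quaternion, so $P\ge0$. Moreover, $P$ is an affine function of each single spin, because the term quadratic in $\bphi_x$ is proportional to $\det(\bphi_x\cdot\btau)=-1$.

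With the normalized measure on each sphere, the partition function is
\begin{gather}
Z=\int\! D\bphi\;e^{N_fVW},\qquad W=3\kappa E+\ell,\\
E=\frac1{3V}\sum_{x,\mu}\bphi_x\cdot\bphi_{x+\hat\mu},\qquad \ell=\frac1V\ln\det M .
\end{gather}
Let $w_L=\max W$. A \emph{ground state} is a maximizer of $W$. A sequence of configurations on growing lattices is \emph{optimal} if $w_L-W\to0$. By statement {\bf V} below, optimal sequences describe the typical configurations when $N_f$ and $L$ tend to infinity, in either order.

Put $\hat\bphi_q=V^{-1}\sum_xe^{-iqx}\bphi_x$ and $S(q)=|\hat\bphi_q|^2$, so that $\sum_qS(q)=1$. The magnetization and the staggered magnetization are $m=\hat\bphi_0$ and $m_s=\hat\bphi_{\bpi}$, with $\bpi=(\pi,\pi,\pi)$. In terms of $\gamma(q)=\frac13\sum_\mu\cos q_\mu$ and $\nu(q)=1-\gamma(2q)$,
\begin{equation}
E=\sum_qS(q)\gamma(q),\qquad
\Lambda\equiv\frac1{6V}\sum_{x,\mu}|\bphi_x-\bphi_{x+2\hat\mu}|^2=\sum_qS(q)\nu(q).
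\end{equation}
The quantity $\Lambda$ measures the departure from period two.

The symbol $\int_p$ denotes the normalized sum over fermion momenta. In statements about $L\to\infty$ it denotes the normalized Brillouin zone integral. We define $s_\mu=\sin p_\mu$, $u=|s|^2\in[0,3]$ and, for $t=\cos\theta\in[-1,1]$,
\begin{equation}
R_t(u)=Y^2+2tYu+u^2,\qquad f(t)=\int_p\ln R_t(u).
\end{equation}
The function $f$ is increasing and strictly concave. We call $t_*$ the point of $[-1,1]$ where $3\kappa t+f(t)$ is largest, and $w_*$ its value there.

One family of configurations will be needed. Start with a spin $a$ on all even sites and a spin $b$ on all odd sites, where $a\cdot b=t$. Divide the sites into the eight classes $x\bmod2$. The \emph{canted family} ${\cal C}_t$ consists of the states obtained by either of two operations:
\begin{enumerate}
\item[(i)] the four classes of one sublattice are rotated independently about the spin of the other sublattice;
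\item[(ii)] two classes at opposite corners of the unit cube are rotated independently, each about the common direction of its neighbours.
\end{enumerate}
Our results are the following.

\medskip
{\bf I. Determinant inequality.} For $y^2\ge5/3$, every configuration on every lattice satisfies
\begin{equation}
\ell\le f(E)-c_0\Lambda,\qquad c_0=\frac1{125\,(Y+3)^4}.
\label{MAIN}
\end{equation}
For $-1<E<1$, one has $\ell=f(E)$ if and only if the configuration belongs to ${\cal C}_E$.

\medskip
{\bf II. Phase boundaries.} For any $y>0$ let
\begin{gather}
\kappa_F=-\frac Y3\inf_{q\neq0}\frac{Q_Y(q)}{1-\gamma(q)},\qquad
Q_Y(q)=\int_p\frac{|s(p)-s(p+q)|^2}{(Y+u(p))(Y+u(p+q))},\label{KF}\\
\kappa_A=-\frac{2Y}3\int_p\frac u{(Y-u)^2}\quad(y>\sqrt3),\qquad
\kappa_A=-\infty\quad(y\le\sqrt3).\label{KA}
\end{gather}
Along every optimal sequence, $E\to1$ if $\kappa>\kappa_F$ (FM phase) and $E\to-1$ if $\kappa<\kappa_A$ (AFM phase). If $\kappa_A<\kappa<\kappa_F$ (EM phase), $E$ stays away from both values.

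\medskip
{\bf III. Strong coupling.} For $y^2\ge5/3$ we have $w_L=w_*$ on every lattice, and
\begin{equation}
\kappa_F=-\frac{2Y}3\int_p\frac u{(Y+u)^2}.
\label{KF2}
\end{equation}
In the EM phase $t_*$ solves $3\kappa+f'(t_*)=0$, and the set of ground states is ${\cal C}_{t_*}$. Each of them has $m\ne0$ and $m_s\ne0$. Every optimal sequence approaches ${\cal C}_{t_*}$ on all but a vanishing fraction of the unit cubes.

\medskip
{\bf IV. Weak coupling.} Suppose that $y^2\le1/2$ and $\kappa<\kappa_F$, or that $y^2<6/5$ and $\kappa$ is sufficiently negative. Then, for large $L$, a conical helix has larger $W$ than every state of period two, and $\liminf\Lambda>0$ along every optimal sequence. In the limit $y\to0$, with $\kappa/y^2$ fixed below the FM boundary, flat helices become optimal to leading order and both $m$ and $m_s$ tend to zero.

\medskip
{\bf V. Finite $N_f$.} For all $k$, $y$, $L$ and $N_f\ge1$,
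\begin{equation}
w_L-\eta\le\frac{\ln Z}{N_fV}\le\langle W\rangle\le w_L,\qquad
\eta=\frac{\ln(1+2N_f+12|k|)}{N_f}.
\label{ETA}
\end{equation}

\medskip
The two paramagnetic phases of \cite{ABMS} have a width of order one in $k$, so they are not resolved on the scale of $\kappa$.

\section{Exact Calculation of the Phase Diagram}
\label{EXACT}

Throughout this section a tilde means evaluation at momentum $p+q$.

\subsection{Two formulae for the determinant}

Lower bounds on $w_L$ will come from the conical helices
\[
\bphi_x=(n\cos qx,\;n\sin qx,\;n_3),\qquad n^2+n_3^2=1 .
\]
In this background $M$ couples the first flavour at $p$ only to the second flavour at $p+q$. The determinant of this block is
\begin{align*}
&\det\left[(i\sigma\cdot s+yn_3)(i\sigma\cdot\tilde s-yn_3)-Yn^2\right]\\
&\qquad=(Y+s\cdot\tilde s)^2+|s\times\tilde s|^2+Yn_3^2|s-\tilde s|^2 .
\end{align*}
Therefore
\begin{equation}
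\ell=\int_p\ln\left[(Y+u)(Y+\tilde u)-Yn^2|s-\tilde s|^2\right],\qquad E=1-n^2(1-\gamma(q)).
\label{HELIX}
\end{equation}
The bracket is at least $(1-n^2)(Y+u)(Y+\tilde u)$. For $n<1$ the limit $L\to\infty$ is thus regular, and any real $q$ can be approached. The choice $q=\bpi$ is the two-sublattice state with $t=1-2n^2$, for which $E=t$ and $\ell=f(t)$. In particular $w_L\ge w_*$.

For upper bounds we use the Hermitian matrix
\begin{equation}
H=M\Phi M^\dagger=Y\Phi-K\Phi K .
\end{equation}
It is \emph{linear} in the spins, and $|\det H|=(\det M)^2$. Its momentum matrix elements are
\begin{equation}
H_{p+q,p}=(\hat\bphi_q\cdot\btau)\left[Y+(\sigma\cdot\tilde s)(\sigma\cdot s)\right].
\label{HPQ}
\end{equation}
Fix $t\in(-1,1]$. Let $\rho=R_t(u)^{-1/2}$, regarded as an operator diagonal in momentum, and let $B=\rho^{1/2}H\rho^{1/2}$. Then
\begin{align}
\frac1{4V}\Tr\ln B^2&=\ell-f(t),\label{TRLOG}\\
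\frac1{4V}\Tr B^2&=\sum_qS(q)\int_p\rho\tilde\rho\,(Y^2+2Ys\cdot\tilde s+u\tilde u).\label{TRB}
\end{align}
In the last integral we apply $2ab=a^2+b^2-(a-b)^2$ to the products $\rho\tilde\rho$ and $(u\rho)(\tilde u\tilde\rho)$. Reflection and permutation of the axes give
\[
\int_p\rho^2\,s\cdot\tilde s=\int_p\tilde\rho^2\,s\cdot\tilde s=\gamma(q)\int_pu\rho^2 .
\]
Since $f'(t)=2Y\int_pu\rho^2$, the integral in (\ref{TRB}) equals $1+(\gamma(q)-t)f'(t)-\Delta_t(q)$, where
\begin{equation}
\Delta_t(q)=\frac12\int_p\left[(Y^2+2Ys\cdot\tilde s)(\rho-\tilde\rho)^2+(u\rho-\tilde u\tilde\rho)^2\right].
\label{DELTA}
\end{equation}
Subtracting (\ref{TRB}) from (\ref{TRLOG}), we obtain an identity valid for every configuration and every $y$:
\begin{gather}
\ell=f(t)+(E-t)f'(t)-\sum_qS(q)\Delta_t(q)-{\cal R}_t,\label{ID}\\
{\cal R}_t=\frac1{4V}\Tr(B^2-1-\ln B^2)\ \ge0 .\nonumber
\end{gather}

Two consequences are immediate. First, $|u-\tilde u|\le\sum_\mu|\sin q_\mu|$, so $|\Delta_t|\le C_t\,\nu$ with $C_t$ independent of $L$. Hence
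\begin{equation}
\ell\le f(t)+(E-t)f'(t)+C_t\Lambda .
\label{ROUGH}
\end{equation}
Second, for $t=1$ we have $\rho=1/(Y+u)$, and the integral in (\ref{TRB}) is $1-YQ_Y(q)$. With $W_F=3\kappa+f(1)$, the value for a uniform field, this gives
\begin{equation}
W\le W_F-\sum_qS(q)\left[3\kappa(1-\gamma(q))+YQ_Y(q)\right].
\label{FMB}
\end{equation}

\subsection{The FM and AFM boundaries}

The finite-volume $Q_Y$ converges uniformly in $q$. For $\kappa>\kappa_F$, Eq.~(\ref{FMB}) therefore gives $W\le W_F-3(\kappa-\kappa_F)(1-E)+o(1)$, and optimal sequences have $E\to1$.

For $\kappa<\kappa_F$ the square bracket in (\ref{FMB}) is negative at some $q$. By (\ref{HELIX}), the helix with this $q$ has
\begin{equation}
W=W_F-n^2\left[3\kappa(1-\gamma(q))+YQ_Y(q)\right]+O(n^4),
\label{MAGNON}
\end{equation}
which exceeds $W_F$ for small $n$. On the other hand, (\ref{FMB}) implies $W-W_F\le3|\kappa|(1-E)$ for every configuration. So $E$ stays away from 1 along optimal sequences.

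Now let $Y\le3$. As $t$ decreases to $-1$, $f'(t)$ increases to $2Y\int_pu/(Y-u)^2=\infty$. For $Y<3$ the divergence comes from the surface $u=Y$. For $Y=3$ it comes from the points $p_\mu=\pm\pi/2$, where the integrand grows as the inverse fourth power of the distance. Consequently $t_*>-1$ and
\begin{equation}
w_*>-3\kappa+f(-1)\qquad\mbox{for every }\kappa .
\label{NONEEL}
\end{equation}
Consider any sequence with $E\to-1$. From $\nu\le4(1+\gamma)$ we get $\Lambda\to0$. Then (\ref{ROUGH}) gives $\limsup\ell\le f(t)$ for every $t>-1$, and so $\limsup\ell\le f(-1)$. By (\ref{NONEEL}) the sequence is not optimal.

This proves {\bf II}, except for the AFM boundary at $Y>3$, which is obtained in Section~\ref{STATES}.

\subsection{The small-$y$ region}

At $t=t_*$ we have $(3\kappa+f'(t_*))(E-t_*)\le0$, so (\ref{ROUGH}) gives $W\le w_*+C_{t_*}\Lambda+o(1)$. For the first part of {\bf IV} it is thus enough to find a helix with $W>w_*$ at $L=\infty$. If $t_*=1$, Eq.~(\ref{MAGNON}) provides one.

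Otherwise put $t=t_*$, $2n^2=1-t$ and $q=\bpi+(\delta,0,0)$. The bracket in (\ref{HELIX}) can be written as
\[
\tfrac12(R_t+\tilde R_t)-\tfrac12(u-\tilde u)^2+Yn^2|s+\tilde s|^2 .
\]
Expanding in $\delta$ and using cubic symmetry, we find
\[
\ell=f(t)+\frac{Yn^2\delta^2}3\int_p\left[\frac{3-u}{R_t}-(1+t)Y\frac{|\nabla u|^2}{R_t^2}\right]+O(\delta^4).
\]
Also $E=t+n^2\delta^2/6+O(\delta^4)$ and $3\kappa=-f'(t)$. Since $\nabla^2u=2(3-2u)$, an integration by parts gives $\int_p(3-2u)/R_t=\int_p|\nabla u|^2(u+tY)/R_t^2$. Altogether,
\begin{equation}
W=w_*+\frac{Yn^2\delta^2}3\,I(t)+O(\delta^4),\qquad I(t)=\int_p|\nabla u|^2\,\frac{u-Y}{R_t^2}.
\end{equation}
We have to show that $I(t)>0$.

Let $D(u)$ be the density of the values of $u$, and $\Omega(u)$ the same density weighted with $|\nabla u|^2$. Both are symmetric about $u=3/2$. Integration by parts gives $\Omega'=2(3-2u)D$. Moreover $|\nabla u|^2=4\sum_\mu s_\mu^2(1-s_\mu^2)\le\frac43u(3-u)$, so $\Omega\le\frac43u(3-u)D$. These two facts show that $\Omega/[u(3-u)]^{3/2}$ is non-decreasing on $(0,3/2]$.

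Take $Y<6/5$, and let $\Omega_0(u)=[u(3-u)]^{3/2}$ for $u\le3-Y$ and zero beyond. With $C=\Omega(Y)/\Omega_0(Y)>0$ we have $(\Omega-C\Omega_0)(u-Y)\ge0$ everywhere. Hence $I(t)\ge CY^{-2}J(t)$, where
\begin{equation}
J(t)=\int_0^\infty\frac{\Omega_0(Yv)(v-1)\,dv}{(1+2tv+v^2)^2}
=\int_1^\infty\frac{\left[\Omega_0(Yv)-v\,\Omega_0(Y/v)\right](v-1)\,dv}{(1+2tv+v^2)^2}.
\label{J}
\end{equation}
The square bracket is negative for $Yv>3-Y$. For smaller $v=e^x$ it has the sign of
\[
\tfrac43x+\ln(3-Ye^x)-\ln(3-Ye^{-x}).
\]
This function vanishes at $x=0$, is concave for $x>0$, and starts with slope $\frac43-2Y/(3-Y)>0$. So the bracket grows linearly from $v=1$ and changes sign exactly once, at some $v_0>1$.

As $t\to-1$, the contribution of $v<v_0$ diverges like $\int dv/(v-1)^2$, while the rest stays bounded. Thus $J(t)>0$ near $t=-1$. Since $t_*\to-1$ for $\kappa\to-\infty$, this settles the case of large negative $\kappa$.

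Next let $Y\le1/2$. The ratio $(1+v)^4/(1+2tv+v^2)^2$ is non-increasing for $v\ge1$. Because there is a single sign change, $J(t)$ is at least $J(1)$ times the value of this ratio at $v_0$. It remains to check $J(1)>0$, for which we use the first form in (\ref{J}). For each $v$, the quantity $(v-1)[(3-Yv)/(3-Y)]^{3/2}$ is non-increasing in $Y$, and so is the upper limit $3/Y-1$. It therefore suffices to take $Y=1/2$. There $J(1)$ is a positive multiple of
\begin{align*}
\int_0^5\frac{[v(6-v)]^{3/2}(v-1)}{(1+v)^4}\,dv
&\ge\sqrt5\int_0^5\frac{v(6-v)(v-1)}{(1+v)^4}\,dv\\
&=\sqrt5\left(\frac{1165}{648}-\ln6\right)>0 .
\end{align*}
We used that $v(6-v)-5$ has the sign of $v-1$ on $(0,5)$.

Finally, let $y\to0$ after $L\to\infty$, with $\hat\kappa=\kappa/Y$ fixed. The function $Q_Y$ increases to
\[
Q_0(q)=\int_p\left|\frac su-\frac{\tilde s}{\tilde u}\right|^2 .
\]
This limit is continuous, because $C_0=\int_p1/u$ is finite, so the convergence is uniform by Dini's theorem. Put $U(q)=3\hat\kappa(1-\gamma(q))+Q_0(q)$. Being below the FM boundary now means $U_{\min}<0$.

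By (\ref{FMB}), $(W-W_F)/Y\le-\sum_qS(q)U(q)+o(1)$. By (\ref{HELIX}) and dominated convergence, a helix with $n<1$ and $q$ at a minimum of $U$ has $(W-W_F)/Y\to-n^2U_{\min}$. Letting $n\to1$, we see that flat helices reach the optimum to order $y^2$. We also see that $\sum_qS(q)(U(q)-U_{\min})\to0$ for optimal sequences.

No minimum of $U$ lies in $\{0,\pi\}^3$. To see this, rescale $p$ near the eight zeros of $s$. For small $q$ this gives
\[
Q_0(q)=8\int\!\frac{d^3p}{(2\pi)^3}\frac{q^2}{p^2(p+q)^2}+o(|q|)=|q|+o(|q|).
\]
Since $Q_0(\bpi+q)=4C_0-Q_0(q)$, the function $U$ has a conical local \emph{maximum} at $\bpi$, whatever the value of $\hat\kappa$. On $\{0,\pi\}^3$ one has $U=(3\hat\kappa+2C_0)(1-\gamma)$, which lies between $U(0)=0$ and $U(\bpi)$ and so exceeds $U_{\min}$. It follows that $|m|^2=S(0)$ and $|m_s|^2=S(\bpi)$ tend to zero. This completes {\bf IV}.

For large $-\hat\kappa$ the minima approach $\bpi$. Balancing $\frac12|\hat\kappa||q-\bpi|^2$ against $-|q-\bpi|$ gives their asymptotic position,
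\begin{equation}
|q-\bpi|\simeq N_f\,y^2/|k| .
\end{equation}

\subsection{The large-$y$ region}
\label{LARGE}

We now show that
\begin{equation}
\Delta_t(q)\ge c_0\,\nu(q)\qquad\mbox{for } Y\ge5/3,\quad -1<t\le1 .
\label{GAP}
\end{equation}
Inequality (\ref{MAIN}) then follows from (\ref{ID}) with $t=E$. The remaining case $E=-1$ is the N\'eel state, where (\ref{HELIX}) gives equality.

Let $g=(Y-u)\rho$. Substituting $2s\cdot\tilde s=|s+\tilde s|^2-u-\tilde u$ in (\ref{DELTA}) gives
\begin{equation}
2\Delta_t=\int_p\left[Y|s+\tilde s|^2(\rho-\tilde\rho)^2+(g-\tilde g)^2+Y(u-\tilde u)(\rho^2-\tilde\rho^2)\right].
\label{DELTA2}
\end{equation}
The variable $X=u-\frac32=-\frac12\sum_\mu\cos2p_\mu$ is symmetrically distributed in $[-\frac32,\frac32]$, with $\int_pX^2=3/8$. For any function $h(u)$, cubic symmetry gives $\int_ph\tilde X=\gamma(2q)\int_phX$, and hence
\[
\int_p(h-\tilde h)(u-\tilde u)=2\nu(q)\int_pXh .
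\]
This evaluates the last term of (\ref{DELTA2}). With the Schwarz inequality it also gives $\int_p(g-\tilde g)^2\ge2\nu\,(\int_pXg)^2/\int_pX^2$. Dropping the first term of (\ref{DELTA2}), we find that the dependence on $q$ factors out:
\begin{equation}
\Delta_t(q)\ge c\,\nu(q),\qquad c=\frac{(\int_pXg)^2}{\int_pX^2}+Y\int_pX\rho^2 .
\end{equation}

To bound $c$ we pair $X$ with $-X$. Introduce
\[
\omega=\tfrac32+Ye^{i\theta},\qquad A={\rm Re}\,\omega,\qquad\beta=Y-\tfrac32,\qquad\epsilon=Y^2-\tfrac94 ,
\]
so that $|\omega|^2=\epsilon+3A$. At $u=\frac32\pm X$ one has $1/\rho=r_\pm\equiv|\omega\pm X|$, and $r_+^2-r_-^2=4AX$. Let
\[
r=\tfrac12(r_++r_-)\ge|\omega|,\qquad\Pi=r_+r_-=|\omega^2-X^2|\le(Y+3)^2 .
\]
Denote by a bar the normalized average with weight $X^2$. Then
\begin{equation}
\frac83\,c=\overline G^{\,2}-2YA\,\overline{\Pi^{-2}},\qquad
G=\frac{g(\frac32-X)-g(\frac32+X)}{2X}=\frac{r+\beta A/r}{\Pi}.
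\label{C}
\end{equation}

Suppose first that $A\le0$. From $-dg/du=(1+t)Y(Y+u)\rho^3$ and $(1+t)Y=\beta-|A|$ we get $G\ge(\beta-|A|)/(Y+3)^2\ge0$. Therefore
\[
\frac83\,c\,(Y+3)^4\ge(\beta-|A|)^2+2Y|A|\ge\beta^2\ge\frac1{36}.
\]

Suppose next that $A>0$. Then $(r+\beta A/r)^2\ge|\omega|^2+2\beta A=\epsilon+2YA$, so
\begin{equation}
\overline G^{\,2}\ge(\epsilon+2YA)\left(\overline{\Pi^{-1}}\right)^2 .
\label{GLOW}
\end{equation}
A variable with values in $[a,b]$, $a>0$, has variance at most $(b-a)^2/4ab$ times its squared mean (Kantorovich's inequality). Let $\Pi_-$ and $\Pi_+$ be the minimum and maximum of $|\omega^2-z|$ for $0\le z\le9/4$. Then
\begin{equation}
\overline{\Pi^{-2}}\le(1+\zeta)\left(\overline{\Pi^{-1}}\right)^2,\qquad\zeta=\frac{(\Pi_+-\Pi_-)^2}{4\Pi_+\Pi_-},
\label{KANT}
\end{equation}
and $\Pi_+-\Pi_-\le9/4$. There are two possibilities.
\begin{itemize}
\item If ${\rm Re}\,\omega^2\le0$, then $\Pi_-=|\omega|^2\ge3A$. Here $\zeta$ can only increase when $\Pi_+$ is replaced by $|\omega|^2+9/4$, which is at least $Y^2$.
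\item If ${\rm Re}\,\omega^2>0$, then $2A^2>|\omega|^2>3A$, so $A>3/2$. Here $\Pi_+\ge|\omega|^2\ge3A$ and $\Pi_-\ge|\omega|^2-9/4\ge Y^2$.
\end{itemize}
In both cases $\zeta\le(9/4)^2/(12AY^2)$. Equations (\ref{C})--(\ref{KANT}) now give
\[
\frac83\,c\,(Y+3)^4\ge Y^2-\frac94-\frac{27}{32Y}\ge\frac{31}{1440},
\]
where the last number is the value at $Y=5/3$. Thus $c\ge c_0$ for either sign of $A$, and (\ref{GAP}) is proved.

The argument used only that $X$ is symmetric and bounded by the mean of $u$. Rescaling $u$ and $Y$ by $3/d$ shows that $\ell\le f(E)$ holds on the $d$-dimensional lattice for $y^2\ge5d/9$, when $\ell$ is normalized to four fermion components per site.

\subsection{Ground states at strong coupling}
\label{STATES}

Let $Y\ge5/3$ and $-1<t=E<1$. By (\ref{ID}) and (\ref{GAP}), $\ell=f(t)$ holds exactly when $\Lambda=0$ and $B^2=1$. If $\Lambda=0$, then $\Phi$ commutes with $u=-K^2$. The condition $B^2=1$ becomes $H^2=R_t(u)$, that is,
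\begin{equation}
\Phi K\Phi K+K\Phi K\Phi=2tK^2 .
\label{LOCAL}
\end{equation}
The matrix elements between $x$ and $x+2\hat\mu$ say that $\bphi_x\cdot\bphi_{x+\hat\mu}=t$ on every link. The diagonal elements then agree automatically. For a plaquette with consecutive corners $1,2,3,4$, the element between 1 and 3 gives
\[
\Phi_1(\Phi_2-\Phi_4)+(\Phi_2-\Phi_4)\Phi_3=0 .
\]
Since $\bphi_1\cdot(\bphi_2-\bphi_4)=0$, this reads $(\Phi_2-\Phi_4)(\Phi_3-\Phi_1)=0$. Each factor is either zero or invertible. So on every plaquette at least one diagonal joins equal spins.

On the unit cube, each pair of even corners is a diagonal of exactly one face. There are three cases.
\begin{itemize}
\item All four even spins are equal. The state is of type (i).
\item Exactly three are equal. The three faces at the exceptional corner force its three neighbours to be equal, and the state is of type (ii).
\item No three are equal. Then at most two faces, opposite to each other, have equal even spins. The remaining faces force all odd spins to be equal, and the state is of type (i).
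\end{itemize}
Conversely, both types satisfy the link and plaquette conditions. This completes {\bf I}.

Inequality (\ref{MAIN}) now gives $w_L=w_*$, with ground states ${\cal C}_{t_*}$ when $|t_*|<1$. Strict concavity gives $E\to t_*$ along optimal sequences. We have $t_*=1$ exactly for $3\kappa\ge-f'(1)$, and $t_*=-1$ exactly for $3\kappa\le-f'(-1)$. These are the boundaries (\ref{KF2}) and (\ref{KA}), and the proof of {\bf II} is finished. The energy $t_*$ is continuous across both.

For type (i), with the even spins equal to $a$, we have
\[
m\cdot a=\tfrac12(1+t),\qquad m_s\cdot a=\tfrac12(1-t),
\]
and similarly with the sublattices exchanged. For type (ii), let $a'$ and $b'$ be the rotated spins. Using $a'\cdot b=a\cdot b'=t$ and $a\cdot a',\,b\cdot b'\ge2t^2-1$, we find
\[
m\cdot(a+b)\ge\tfrac12(1+t)^2,\qquad m_s\cdot(a-b)\ge\tfrac12(1-t)^2 .
\]
Both magnetizations are therefore non-zero throughout ${\cal C}_t$.

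For an optimal sequence, (\ref{ID}) at $t=t_*$ gives $\Lambda\to0$ and ${\cal R}_t\to0$. As $B$ is bounded, $B^2-1$ has squared Hilbert-Schmidt norm $o(V)$. By (\ref{HPQ}), the commutators of $H$ and $\Phi$ with smooth functions of $u$ have squared norm $O(V\Lambda)$. Hence (\ref{LOCAL}) holds up to an error of squared norm $o(V)$, and the link and plaquette conditions hold in mean square. The set of spin configurations on a cube is compact, so all but a vanishing fraction of the cubes approach an exact solution. This completes {\bf III}.

We add three remarks.
\begin{enumerate}
\item At large $y$,
\[
\kappa_{F,A}=-\frac1{y^2}\pm\frac7{2y^4}+O(y^{-6}).
\]
The first term is the shift of $k$ found in \cite{ABMS}. The second shows that the EM phase is present at arbitrarily large $y$.
\item For $5/3\le y^2<3$ and $\kappa\to-\infty$, the function $1/R_t=[(u+tY)^2+Y^2\sin^2\theta]^{-1}$ becomes a narrow Lorentzian. The equation for $t_*$ then gives $\sin\theta\simeq2\pi y^2D(y^2)/(3|\kappa|)$. The canting decreases like $1/|k|$ and never vanishes.
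\item The magnetizations need not be orthogonal. If the transverse parts of the four rotated spins in (i) add up to zero, $m$ and $m_s$ are parallel. Canting by itinerant fermions goes back to de Gennes \cite{DG}, and a freedom to rotate spins on a cone appears in the single-site MF theory of double exchange \cite{GNL}. Here it is an exact degeneracy of the full determinant.
\end{enumerate}

\section{Finite $N_f$: Method and Results}
\label{FINITE}

Statement {\bf V} follows from the two properties of $P$ noted after (\ref{P}) and a standard bound for spin coherent states. As a function of one spin, the weight $e^{N_fVW}$ is proportional to $F=P^{2N_f}e^{b\cdot\bphi}$, with $|b|\le6|k|$. Write
\[
F=\sum_{j\ge0}F_j,\qquad F_j=e^{-|b|}P^{2N_f}\frac{(|b|+b\cdot\bphi)^j}{j!}.
\]
Put $\bphi=z^\dagger\btau z$, with $z$ a unit vector in $\mathbb C^2$. A non-negative affine function of $\bphi$ is a non-negative Hermitian form in $z$. Hence $F_j$ is a sum of terms $|h(z)|^2$, with $h$ a homogeneous polynomial of degree $2N_f+j$.

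These polynomials form a space of dimension $2N_f+j+1$. By SU(2) invariance, the sum of the squared moduli of an orthonormal basis is constant and equal to this dimension. The Schwarz inequality then gives $|h(z)|^2\le(2N_f+j+1)\int|h|^2$. Summing over $j$,
\[
\max F\le\int\! d\bphi\;(2N_f+1+|b|+b\cdot\bphi)\,F\le e^{N_f\eta}\int\! d\bphi\;F .
\]
Starting from a ground state, we apply this to one spin after another. The result is $e^{N_fVw_L}\le e^{N_fV\eta}Z$, the first inequality in (\ref{ETA}). The second is Jensen's inequality applied to $1/Z=\langle e^{-N_fVW}\rangle$, and the third is obvious.

In particular, the probability that $w_L-W>\sqrt\eta$ is at most $\sqrt\eta$, in any volume. At fixed $\kappa$ we have $\eta=O(\ln N_f/N_f)$. The properties of optimal sequences in {\bf II}--{\bf IV} therefore hold with probability tending to one as $N_f,L\to\infty$.

For $y^2\ge5/3$ the bounds are explicit. From (\ref{MAIN}), (\ref{ETA}) and $-f''=4Y^2\int_pu^2/R_t^2\ge10Y^2/(Y+3)^4$, we obtain for every $N_f$ and $L$
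\begin{equation}
\langle\Lambda\rangle\le\frac\eta{c_0},\qquad
\left\langle(E-t_*)^2\right\rangle\le\frac{(Y+3)^4}{5Y^2}\,\eta .
\end{equation}

\section{Quasiparticle excitations at large $N_f$}
\label{EXC}

For $y^2\ge5/3$ every ground state satisfies $H^2=R_{t_*}(u)$. The propagator in that background is therefore
\begin{equation}
M^{-1}=\Phi M^\dagger H\;\frac1{(u+Ye^{i\theta})(u+Ye^{-i\theta})},\qquad\cos\theta=t_* .
\end{equation}
The numerator has finite range, and the denominator is the same for the whole degenerate family. In the FM phase, $\theta=0$, it describes a fermion of mass parameter $y$.

Near the momenta $(\pm\frac\pi2,\pm\frac\pi2,\pm\frac\pi2)$ one has $u=3-l^2+O(l^4)$, where $l$ is the deviation. The poles lie at $l^2\simeq-m_F^2$, with
\begin{equation}
m_F^2=-y^2e^{\pm i\theta}-3 .
\end{equation}
In the AFM phase, $\theta=\pi$, this is $m_F^2=y^2-3$. It agrees with the MF result of \cite{ABMS} at saturated staggered magnetization.

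The phase boundary limits how light these fermions can be. For small $m_F$ the eight points dominate the integral (\ref{KA}), and
\[
|\kappa_A|\simeq6\cdot8\int\!\frac{d^3l}{(2\pi)^3}\frac1{(l^2+m_F^2)^2}=\frac6{\pi m_F}.
\]
At large $-\kappa$, the smallest mass in the AFM phase is thus $m_F\simeq6N_f/(\pi|k|)$. If $y$ is lowered further, the spins cant before the mass reaches zero, and the poles split into a complex conjugate pair. Since $R_t\ge Y^2\sin^2\theta$, there is no pole at real momentum anywhere in the strongly coupled EM phase.

\section{Conclusions}
\label{CONC}

The identity (\ref{ID}) bounds the fermion determinant by a quadratic form in the spins. At large $N_f$ it yields the FM and AFM boundaries for all $y$, and the free energy and all ground states for $y^2\ge5/3$.

In this limit both questions of \cite{ABMS} about the EM phase are answered. For $y\le\sqrt3$ the phase does not end at large $-k$, and it takes the place of the weakly coupled antiferromagnet. The helicoidal proposal fails at strong coupling, where the ground states are ferrimagnets of period two. At weak coupling helices beat all such states, and they are optimal to leading order as $y\to0$.

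Several points remain open. The change from helical to period-two behaviour at large $-\kappa$ has only been located in the interval $6/5\le y^2\le5/3$, and we have not identified the exact EM ground states below $y^2=5/3$. Fluctuations presumably select among the states of ${\cal C}_{t_*}$ at the next order in $1/N_f$, which we have not computed. Finally, our finite-$N_f$ bounds control the free energy and the local order. They do not prove long-range order at fixed $N_f$, and they are too weak to fix the phase diagram at the simulated value $N_f=2$.

\end{document}
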